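# Mixed QCD and electroweak corrections for single and multiple Higgs boson production in the large-$m_t$ limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electroweak corrections to Higgs boson pair and Higgs boson plus jet production in gluon fusion contain terms which grow with the top-quark mass. For these processes they have been computed at two loops. We extend all such terms to three and four loops, that is, through relative order $\alpha\alpha_s^2$, and the leading $m_t^4$ term to five loops. The results follow from an effective Lagrangian valid for any number of Higgs bosons and jets, whose Higgs–gluon couplings we obtain in closed form.

## 1 Introduction

Gluon fusion gives access to the Higgs boson transverse momentum spectrum and to the Higgs self-couplings at the LHC. Its QCD corrections are large, so it matters whether the electroweak (EW) corrections simply multiply them. This is decided by the mixed QCD–EW terms. The separate next-to-leading order (NLO) QCD and EW corrections are reviewed in Ref. [1]. The EW results there include the two-loop large-$m_t$ expansion of Ref. [2], which is our starting point.

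For single Higgs boson production, the $G_Fm_t^2$ correction was found in Ref. [3] and its three-loop $\mathcal O(\alpha_s)$ correction in Ref. [4]. Mixed corrections from light-quark loops, which do not grow with $m_t$, were computed in Refs. [5, 6].

For Higgs boson plus jet production, the two-loop EW corrections with top quarks were expanded in $1/m_t$ in Ref. [2]. Their leading term is governed by the same Higgs–gluon coupling as in Refs. [3, 4].

For Higgs boson pair production (HH), the two-loop $m_t^4$ and $m_t^2$ terms were obtained in Refs. [7, 2]. The full NLO EW corrections are known numerically [8], and analytically at high energies [9] and in the forward limit [10]; see Ref. [11] for the present status. The $\mathcal O(\alpha_s)$ correction to the $m_t^4$ term of the trilinear coupling is known [12, 13]. We are not aware of a result for the EW corrections to the $gg\to HH$ amplitude beyond two loops.

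In this paper we obtain:

- the four-loop $\alpha_s^2G_Fm_t^2$ correction to the Higgs–gluon coupling, one order beyond Ref. [4];
- the corresponding corrections through four loops for every number of Higgs bosons;
- all $m_t$-enhanced terms of the three- and four-loop $gg\to HH$ form factors at first order in $\alpha$, and the five-loop $m_t^4$ term.

We use the method of Ref. [14], which combines a low-energy theorem with the renormalisation group (RG) to gain one loop order. It was applied to multi-Higgs couplings in pure QCD in Refs. [15, 16]. All multi-loop ingredients are taken from the literature and are stated below. We do not compute the terms of order $m_t^0$.

## 2 Mixed QCD and EW corrections for the effective Higgs couplings

We consider amplitudes with $n$ Higgs bosons and any number of massless partons. All fermions except the top quark are massless and the CKM matrix is unity, so CP is conserved. We use $G_F$ and the pole mass $m_H$ as inputs, set $v=(\sqrt2G_F)^{-1/2}$, and assume

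$$m_t^2\gg s_{ij},\ m_H^2,\ m_W^2,\ m_Z^2 .\tag{1}$$

We work to first order in $1/v^2$ at fixed masses, which is first order in $\alpha$. A term is called *enhanced* if it carries a positive power of $m_t$. Infrared poles are removed by a multiplicative subtraction, and amplitudes are understood as finite remainders.

**Large-$m_t$ expansion:** We first identify all sources of enhanced terms. Write each EW boson field as $v$ times a rescaled field. The Lagrangian becomes $v^2\mathcal L_B+\mathcal L_F$, where $\mathcal L_B$ is the bosonic EW part and neither $\mathcal L_B$ nor $\mathcal L_F$ depends on $v$.

A diagram is then proportional to $v^{-n-2N}$. Each connected cluster of EW boson lines with $j$ attachments to fermion lines and $p$ loops adds $j-1+p$ to $N$. The pure QCD amplitude has $N=0$, and the $\mathcal O(\alpha)$ correction has $N=1$.

The large-mass expansion [17] replaces the hard subgraphs, which contain the top lines, by local vertices. If the interior of such a subgraph adds $k$ to $N$, dimensional analysis gives its vertex the form

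$$v^{-2k}\,m_t^{4+2k-d}\,O_d$$

up to logarithms. Here $d$ counts one for each derivative, gluon field and light mass, $3/2$ for each quark field, and zero for the rescaled fields. Odd $d$ would require a chirality flip of a massless quark and does not occur. Coloured legs require $d\ge4$, by colour gauge invariance and chirality.

A vertex without coloured legs must be joined to the rest of the diagram by a cluster with $j\ge2$, so it costs at least $k+1$. At $N=1$ the only enhanced vertices are therefore:

1. $k=0$ and $d=0$ or $2$, without coloured legs;
2. $k=1$ and $d=4$, with coloured legs.

Either type uses up $N=1$. The rest of the diagram is then pure QCD with tree-like Higgs lines, since CP forbids a $Z$ or Goldstone boson on these lines.

Type 1 gives a potential and a kinetic term for the real Higgs field $\phi$. In type 2, the operators $f(\phi)G\tilde G$ and $\partial_\mu f(\phi)\,\bar q\gamma^\mu P_{L,R}q$ are CP-odd. A $\phi$-dependent quark kinetic term is removed by rescaling the quark field. Only $f(\phi)G^2$ remains, and all enhanced terms follow from

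$$\mathcal L=\tfrac12Z(\phi)(\partial\phi)^2-V(\phi)-\frac{K(\phi)}{16\pi^2}\,g_s^2G^a_{\mu\nu}G^{a\,\mu\nu}+\sum_q\bar q\,i\gamma^\mu D_\mu q .\tag{2}$$

Where they multiply the $m_t^4$ potential, the pure QCD operators of order $1/m_t^2$ must be kept as well.

The functions $Z$, $V$ and $K$ can be computed at constant $\phi$. Their top-induced enhanced parts contain no light mass, so they are given by the gaugeless theory with massless scalars. In this theory $\phi$ enters only through $m(\phi)=y_t\phi/\sqrt2$.

In particular, $K(\phi)$ equals $\pi/\alpha_s^{(5)}$ for top mass $m(\phi)$ at fixed $y_t$ and $\alpha_s^{(6)}$. This is the low-energy theorem [14, 4]. Expanding the five-flavour coupling counterterm in $\phi$ produces the $\overline{\rm MS}$ counterterms for single and multiple insertions of $G^2$; compare Ref. [16].

**Input:** We define the $\overline{\rm MS}$ quantities

$$a_6=\frac{\alpha_s^{(6)}(\mu)}{\pi},\qquad x=\frac{y_t^2}{32\pi^2},\qquad L=\ln\frac{\mu^2}{m(\phi)^2},\qquad D=\frac{d}{d\ln\mu^2}.$$

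To the required order the RG equations are

$$Da_6^{-1}=B+xB_x,\quad D\ln m^2=-2\gamma+xg,\quad Dx=-2\gamma x,\quad D\ln\phi^2=-x\gamma_\phi,\quad DK=B_5(1/K),$$

with [4, 18, 19, 20]

$$\begin{aligned}
B&=\tfrac74+\tfrac{13}8a_6-\tfrac{65}{128}a_6^2, &
B_x&=1+5a_6+\left(\tfrac{6709}{288}-\tfrac{17}2\zeta_3\right)a_6^2,\\
\gamma&=a_6+\tfrac{27}8a_6^2+\left(\tfrac{2083}{192}-5\zeta_3\right)a_6^3, &
g&=3+8a_6+\left(\tfrac{861}{16}-\tfrac{51}2\zeta_3\right)a_6^2,\\
B_5(a)&=\tfrac{23}{12}+\tfrac{29}{12}a+\tfrac{9769}{3456}a^2, &
\gamma_\phi&=6+10a_6+\left(\tfrac{311}{12}-3\zeta_3\right)a_6^2 .
\end{aligned}\tag{3}$$

The last term of $B_x$ is the four-loop result of Refs. [19, 20]. It is not affected by the $\gamma_5$ ambiguity discussed there, which concerns a $y_t^4$ term.

The decoupling constant in Eq. (41) of Ref. [4] gives $K=1/(a_6\zeta_g^2)=K_0+xK_x$, with

$$\begin{aligned}
K_0&=\frac1{a_6}+\frac L6+a_6\left(\tfrac{11}{24}L-\tfrac{11}{72}\right)+\mathcal O(a_6^2),\\
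K_x&=\frac13-\frac L2+a_6\left(c_0-\tfrac58L-\tfrac12L^2\right)+\mathcal O(a_6^2),\\
c_0&=\tfrac{109}{48}-\tfrac{67}{48}\zeta_2+\tfrac{307}{384}\zeta_3=0.935799 .
\end{aligned}\tag{4}$$

Let $\phi_0$ be the minimum of $V$, and let $u=\ln(\phi/\phi_0)$. After differentiating in $L$ we choose $\mu=\bar m$, where $\bar m=m(\phi_0)$ at $\mu=\bar m$. Then $L=-2u$ and $x=\bar m^2/(16\pi^2v^2)$. We express the results through $a=\alpha_s^{(5)}(\bar m)/\pi$. Eq. (4) gives $a_6=a+\frac13xa^2-\frac{11}{72}a^3+\dots$

The relation to $G_F$ is $\phi_0\sqrt{Z(\phi_0)}=v/(1+\delta_u)$. From Eq. (12) of Ref. [21],

$$\begin{aligned}
\delta_u&=x\left[\tfrac72+\left(\tfrac{19}3-2\zeta_2\right)a+u_2a^2\right],\\
u_2&=\tfrac{13307}{864}-\tfrac{2377}{108}\zeta_2-\tfrac{178}9\zeta_3+\tfrac{143}{12}\zeta_4+\tfrac{1323}{16}S_2-\tfrac16B_4-\tfrac1{12}D_3=-9.59779 .
\end{aligned}\tag{5}$$

The constants $S_2=0.260434$, $B_4=-1.762800$ and $D_3=-3.027009$ are defined in that reference.

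**Gluon operator:** Since $x$ does not depend on $\phi$, Higgs vertices involve only derivatives $\partial_LK$. The unknown four-loop constant in $K_x$ therefore drops out, and the four-loop logarithms are fixed by $DK=B_5(1/K)$. At orders $x^0$ and $x^1$ this equation reads

$$\begin{aligned}
(1+2\gamma)\,\partial_LK_0&=B_5(1/K_0)+a_6^2B\,\partial_{a_6}K_0,\\
(1+2\gamma)\,\partial_LK_x&=g\,\partial_LK_0+a_6^2B\,\partial_{a_6}K_x+a_6^2B_x\,\partial_{a_6}K_0+\left(2\gamma-\tfrac{29}{12}a_6^2\right)K_x+\mathcal O(a_6^3).
\end{aligned}\tag{6}$$

At orders $a_6^0$ and $a_6^1$ these equations reproduce all logarithms in Eq. (4). The first equation gives the known result

$$\partial_LK_0=\tfrac16+\tfrac{11}{24}a_6+\left(\tfrac{443}{432}+\tfrac{115}{288}L\right)a_6^2 .$$

Write $K_x=\sum_jK_{x,j}a_6^j$. The $a_6^2$ term of the second equation is

$$\begin{aligned}
\partial_LK_{x,2}={}&\left[\tfrac{443}{144}+\tfrac{115}{96}L+\tfrac{11}3+\tfrac{287}{32}-\tfrac{17}4\zeta_3\right]
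+\left[-\tfrac{6709}{288}+\tfrac{17}2\zeta_3-\tfrac{11}{72}+\tfrac{11}{24}L\right]\\
&+\tfrac{15}4K_{x,1}+\tfrac{13}3K_{x,0}-2\,\partial_LK_{x,1}-\tfrac{27}4\,\partial_LK_{x,0}\\
={}&-\tfrac53+\tfrac{17}4\zeta_3+\tfrac{15}4c_0-\tfrac{41}{48}L-\tfrac{15}8L^2 .
\end{aligned}\tag{7}$$

The two brackets come from the $g$ and $B_x$ terms, respectively. Eq. (7) is the four-loop information that we need.

The Higgs–gluon interaction in Eq. (2) is $\frac a{12}\,\mathcal C\,G^2$, with $\mathcal C=\int_0^u6\,\partial_LK\,du'$. We set $L=-2u'$ and replace $a_6$ by $a$. The replacement adds $\frac{11}{12}xa^2$ to the integrand. This gives

$$\mathcal C=\left(1+\tfrac{11}4a+\tfrac{443}{72}a^2\right)(1+\delta_K)\left[u-\tfrac q2u^2-15xa^2u^3\right],\tag{8}$$

where

$$\begin{aligned}
\delta_K&=x\left(-3+\tfrac92a+d_2a^2\right),\qquad
q=\tfrac{115}{24}a^2+x\left(-12a+\tfrac{297}8a^2\right),\\
d_2&=-3+\tfrac{51}2\zeta_3+\tfrac{45}2c_0=\tfrac{1539}{32}-\tfrac{1005}{32}\zeta_2+\tfrac{11133}{256}\zeta_3=48.70793 .
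\end{aligned}\tag{9}$$

**Kinetic term:** Write $Z=1+xz(L)$. The Higgs self-energy in Eq. (11) of Ref. [21] gives $z(0)=-4-\frac{37}6a_6+\mathcal O(a_6^2)$. RG invariance of $Z\phi^2$ means

$$(1+2\gamma)\,\partial_Lz=\gamma_\phi+2\gamma z+a_6^2B\,\partial_{a_6}z .$$

Its solution is

$$z(L)-z(0)=(6-10a-z_2a^2)L+\left(6a-\tfrac{21}2a^2\right)L^2+\tfrac{15}2a^2L^3,\qquad z_2=\tfrac{1073}{24}+3\zeta_3 .$$

The value of $z_2$ agrees with the explicit three-loop logarithm in Ref. [21].

We pass to the canonical field $H$ through $dH=\sqrt Z\,d\phi$, which leaves on-shell amplitudes unchanged. With $\eta=(1+\delta_u)H/v$ we have

$$\eta=\int_0^ue^{u'}\left(1+\rho_1u'+\rho_2u'^2+\rho_3u'^3\right)du',$$

$$\rho_1=-x(6-10a-z_2a^2),\qquad\rho_2=x(12a-21a^2),\qquad\rho_3=-30xa^2 .\tag{10}$$

Let $\ell=\ln(1+\eta)$ and $E=\eta/(1+\eta)$. To first order in $x$ the inverse relation is

$$u=\ell-\rho_1(\ell-E)-\rho_2(\ell^2-2\ell+2E)-\rho_3(\ell^3-3\ell^2+6\ell-6E).\tag{11}$$

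**Higgs–gluon couplings:** We define

$$\mathcal C=\sum_{n\ge1}\frac{(-1)^{n-1}}n\,C_n\left(\frac Hv\right)^n,\qquad C_n=C_n^{\rm QCD}(1+\delta_n),$$

and the sums $e_1=\sum_{0<i<n}1/i$ and $e_2=\sum_{0<i<j<n}1/(ij)$.

The coefficients of $(-1)^{n-1}\eta^n/n$ in $\ell$, $\ell^2$, $\ell^3$, $E$ and $\ell E$ are $1$, $-2e_1$, $6e_2$, $n$ and $-ne_1$, respectively. After inserting Eq. (11), the square bracket of Eq. (8) therefore has the coefficient

$$1+qe_1+\rho_1(n-1)+2\rho_2(e_1+1-n)+6\rho_3(n-1-e_1-e_2)-\tfrac{115}4xa^2(n-2)e_1-90xa^2e_2 .$$

At $x=0$ this gives $C_n^{\rm QCD}=1+\frac{11}4a+\left(\frac{443}{72}+\frac{115}{24}e_1\right)a^2$, the known QCD result [15]. We divide by it and include the factor $(1+\delta_u)^n$ from $\eta^n$. For every $n\ge1$ we obtain

$$\boxed{\begin{aligned}
\frac{\delta_n}x={}&3-\frac{5n}2+a\left[\frac{37}2-n\left(\frac{23}3+2\zeta_2\right)+12e_1\right]\\
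&+a^2\left[d_2+nu_2+(n-1)\left(3\zeta_3-\frac{2239}{24}\right)+\frac{1631}8e_1+90e_2\right].
\end{aligned}}\tag{12}$$

In particular,

$$\begin{aligned}
\delta_1&=x\left(\tfrac12+7.543\,a+39.11\,a^2\right),\\
\delta_2&=x\left(-2+8.587\,a+143.70\,a^2\right),\\
\delta_3&=x\left(-\tfrac92+3.630\,a+191.36\,a^2\right).
\end{aligned}$$

The first two terms of $\delta_1$ are those of Refs. [3, 4]. The first term of $\delta_2$ is equivalent to the result of Refs. [7, 2], as we verify in Section 3.

The $\delta_n$ do not depend on the scale at which $G^2$ is renormalised, to this order. To see this, differentiate $DK=B_5(1/K)$ repeatedly with respect to $H$. Since $\partial_K^2B_5=\mathcal O(a^3)$, all couplings obey the same equation $D\ln C_n=-\frac{29}{12}a^2+\mathcal O(a^3)$. At a general scale one therefore replaces $a$ by $\alpha_s^{(5)}(\mu)/\pi$ in $C_n^{\rm QCD}$ and adds $\frac{137}{48}a^2\ln(\mu^2/\bar m^2)$.

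**Higgs self-couplings:** The top-quark part of the potential is $m(\phi)^4\,w(l)/(16\pi^2)$, with $l=-L$. A constant in $w$ only redefines the quartic parameter and can be dropped. Eqs. (4.35)–(4.39) of Ref. [22] give

$$\begin{aligned}
w={}&-3l+a_6(6l^2-16l)+a_6^2\left[-\tfrac{23}2l^3+\tfrac{217}4l^2+\left(2\zeta_3-\tfrac{2821}{24}\right)l\right]\\
&+\tfrac1{64}a_6^3\left[1380\,l^4-9144\,l^3+27699.06\,l^2-54056.36\,l\right].
\end{aligned}$$

The tree-level potential is a quadratic polynomial in $\tau=e^{2u}$. Its parameters are fixed by $V'(\phi_0)=0$ and $V''(\phi_0)=Z(\phi_0)m_H^2$. We have $\partial_\tau^3[\tau^2w(\ln\tau)]=\omega(\ln\tau)/\tau$, with $\omega=2w'+3w''+w'''$. Taylor's formula then gives, up to a constant,

$$V=\frac{m_H^2v^2}{8(1+\delta_u)^2}(\tau-1)^2+\frac{xv^2\bar m^2}2\int_1^\tau(\tau-\tau')^2\,\omega(\ln\tau')\,\frac{d\tau'}{\tau'} .\tag{13}$$

Together with Eq. (11), this determines all self-couplings. We need the values

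$$\begin{aligned}
\omega(0)&=-6+4a_6+\left(\tfrac{257}{12}+4\zeta_3\right)a_6^2+50.276\,a_6^3,\\
\omega'(0)&=24a_6+10a_6^2-323.06\,a_6^3 .
\end{aligned}$$

As a check, they satisfy the RG equation $(1+2\gamma)\omega'=-4\gamma\omega-a_6^2B\,\partial_{a_6}\omega$ through $a_6^3$.

We write

$$V=\frac{m_H^2}2H^2+\kappa_3\frac{m_H^2}{2v}H^3+\kappa_4\frac{m_H^2}{8v^2}H^4+\dots,\qquad\kappa_j=1+\Delta_j^{(2)}+\Delta_j^{(4)},$$

where the superscript is the power of $m_t$. Eq. (11) gives

$$e^u-1=\eta-\tfrac12\rho_1\eta^2+\left(\tfrac16\rho_1-\tfrac13\rho_2\right)\eta^3+\dots$$

Inserting this into Eq. (13), we find

$$\begin{aligned}
\Delta_3^{(2)}&=\delta_u-\rho_1, & \Delta_3^{(4)}&=\frac83\,\frac{x\bar m^2}{m_H^2}\,\omega(0),\\
\Delta_4^{(2)}&=2\delta_u-\tfrac{14}3\rho_1-\tfrac83\rho_2, & \Delta_4^{(4)}&=\frac{16}3\,\frac{x\bar m^2}{m_H^2}\left[2\omega(0)+\omega'(0)\right].
\end{aligned}\tag{14}$$

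**On-shell scheme:** Let $M$ be the top-quark pole mass, $X=G_FM^2/(8\sqrt2\pi^2)$ and $A=\alpha_s^{(5)}(M)/\pi$. In QCD [23],

$$M/\bar m=1+\tfrac43a+8.23656\,a^2+73.433\,a^3,\qquad a=A+\tfrac{46}9A^3+\dots$$

It follows that

$$\begin{aligned}
x&=X\left(1-\tfrac83A-11.1398\,A^2\right),\\
x\bar m^2&=XM^2\left(1-\tfrac{16}3A-15.1685\,A^2-148.76\,A^3\right).
\end{aligned}$$

There is also an enhanced EW shift of the mass, $\delta\bar m/\bar m=X(4-2\pi m_H/M)$ [24]. It acts on the logarithm $\frac{137}{48}a^2\ln(\mu^2/\bar m^2)$ in $C_n^{\rm QCD}$. It therefore adds $X\left(-\frac{137}6+\chi\right)A^2$ to every $\delta_n$, where

$$\chi=\frac{137\pi}{12}\,\frac{m_H}M .$$

The resulting coefficients are given in Table 1. From now on all quantities refer to this scheme.

| | $X$ | $XA$ | $XA^2$ |
|---|---|---|---|
| $\delta_1$ | $1/2$ | $19/2-2\zeta_2$ | $-9.41+\chi$ |
| $\delta_2$ | $-2$ | $41/2-4\zeta_2$ | $120.25+\chi$ |
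| $\delta_3$ | $-9/2$ | $51/2-6\zeta_2$ | $208.97+\chi$ |
| $\Delta_3^{(2)}$ | $19/2$ | $-29-2\zeta_2$ | $-145.19$ |
| $\Delta_4^{(2)}$ | $35$ | $-478/3-4\zeta_2$ | $-385.01$ |

*Table 1: Enhanced corrections to the effective couplings for an on-shell top-quark mass.*

The quartic-mass terms are

$$\begin{aligned}
\Delta_3^{(4)}&=-16X\frac{M^2}{m_H^2}\left(1-6A-15.984\,A^2-127.0\,A^3\right),\\
\Delta_4^{(4)}&=-64X\frac{M^2}{m_H^2}\left(1-8A-6.150\,A^2-75.2\,A^3\right).
\end{aligned}\tag{15}$$

The term $-6A$ agrees with Refs. [12, 13].

## 3 Mixed QCD and EW corrections for H + jets and HH production

**H + jets:** For one Higgs boson no self-coupling occurs, and each diagram generated by Eq. (2) contains $C_1$ exactly once. Let $\mathcal M^\infty$ be the pure QCD amplitude in the heavy top limit. For every partonic channel and jet multiplicity, the enhanced EW correction is

$$\delta\mathcal M=X\left[\tfrac12+\left(\tfrac{19}2-2\zeta_2\right)A+(\chi-9.41)A^2\right]\mathcal M^\infty .\tag{16}$$

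The factor is the same for virtual and real contributions. It therefore multiplies every infrared-safe heavy-top cross section by $1+2\delta_1$, through next-to-next-to-leading order in QCD. This includes H + jet and H + 2 jets production.

**HH:** We use the two form factors of Ref. [2],

$$F_1=\frac{3m_H^2}{s-m_H^2}F_{\rm tri}+F_{\rm box1},\qquad F_2=F_{\rm box2}.$$

The additional double-propagator term defined there has no enhanced part.

In the heavy top limit of pure QCD, $F_{\rm tri}^\infty=\frac43+\mathcal O(\alpha_s)$ is proportional to $C_1$, and

$$F_{\rm box1}^\infty=-r\,F_{\rm tri}^\infty+F_{\rm red},\qquad r=C_2^{\rm QCD}/C_1^{\rm QCD}=1+\tfrac{115}{24}A^2 .$$

This equation defines $F_{\rm red}$. Both $F_{\rm red}$ and $F_{\rm box2}^\infty$ arise from two insertions of $HG^2$. They are proportional to $C_1^2$ and start at relative order $\alpha_s$. All these QCD form factors are known through three loops [25], and $F_{\rm tri}^\infty$ is known through four [26].

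Since $\Delta_3^{(4)}$ is of order $M^4$, we also need the first mass correction to the QCD triangle, $F_{\rm tri}^{\rm QCD}=F_{\rm tri}^\infty(1+fs/M^2+\dots)$. Eqs. (4) and (7) of Ref. [26] give

$$f=\tfrac7{120}+\tfrac{17}{135}A+\left(1.89658+\tfrac{793}{10368}\,l_s\right)A^2,\qquad l_s=\ln\frac{M^2}s+i\pi .$$

By Section 2, the complete enhanced correction is

$$\begin{aligned}
\delta F_1&=\frac{3m_H^2}{s-m_H^2}\left[\delta_1+\Delta_3^{(2)}+\Delta_3^{(4)}\left(1+\frac{fs}{M^2}\right)\right]F_{\rm tri}^\infty-r\,\delta_2F_{\rm tri}^\infty+2\delta_1F_{\rm red},\\
\delta F_2&=2\delta_1F_{\rm box2}^\infty .
\end{aligned}\tag{17}$$

The cross term is $\Delta_3^{(4)}fs/M^2=XT\,s/m_H^2$, with

$$T=-\tfrac{14}{15}+\tfrac{484}{135}A-\left(3.338+\tfrac{793}{648}l_s\right)A^2 .$$

As in Ref. [2], we write $s/(s-m_H^2)=1+m_H^2/(s-m_H^2)$. This assigns $XTF_{\rm tri}^\infty$ to the triangle and $3XTF_{\rm tri}^\infty$ to the box. Inserting Table 1 and Eq. (15), we arrive at

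$$\boxed{\begin{aligned}
\delta F_{\rm tri}={}&XF_{\rm tri}^\infty\Big\{-\frac{16M^2}{m_H^2}\left(1-6A-15.984A^2-127.0A^3\right)+\frac{136}{15}\\
&\qquad-\Big(\frac{4297}{270}+4\zeta_2\Big)A-\Big(157.94-\chi+\frac{793}{648}l_s\Big)A^2\Big\},\\
\delta F_{\rm box1}={}&-XF_{\rm tri}^\infty\Big\{\frac45+\Big(\frac{877}{90}-4\zeta_2\Big)A+\Big(120.68+\chi+\frac{793}{216}l_s\Big)A^2\Big\}\\
&+X\left[1+(19-4\zeta_2)A\right]F_{\rm red},\\
\delta F_{\rm box2}={}&X\left[1+(19-4\zeta_2)A\right]F_{\rm box2}^\infty .
\end{aligned}}\tag{18}$$

These expressions contain all enhanced terms through four loops, and the $M^4$ term through five loops. The form factor $F_{\rm box2}$ receives its first enhanced EW contribution at three loops.

At lowest order in $\alpha_s$, Eq. (18) reduces to

$$\delta F_{\rm tri}=\tfrac43X\left(\tfrac{136}{15}-\tfrac{16M^2}{m_H^2}\right),\qquad\delta F_{\rm box1}=-\tfrac43\cdot\tfrac45X .$$

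This is exactly Eq. (16) of Ref. [2], which was obtained diagrammatically in the full Standard Model. The agreement tests the power counting, the field redefinition and the cross term together.

The same construction applies to $gg\to HHH$ and to additional jets. One inserts the couplings of Table 1 and Eq. (15) into the QCD amplitude, and keeps its $1/M^2$ terms wherever they multiply $\Delta_j^{(4)}$.

**Size of the corrections:** We take $M=172$ GeV, $m_H=125$ GeV, $v=246.22$ GeV and $\alpha_s^{(5)}(M)=0.108$, so that $X=3.09\times10^{-3}$. Listing successive orders in $A$,

$$\delta_1=X\,(0.500+0.213+0.020).$$

The enhanced correction to the H + jets cross sections thus rises from $0.31\%$ to $0.45\%$.

At the HH threshold $s=4m_H^2$, the leading-order heavy-top amplitude vanishes. There the coefficient of $F_{\rm tri}^\infty$ in $\delta F_1$ is, through $A^2$,

$$X\left[-22.03+5.37+(0.25-0.02\,i)\right].$$

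A product of separate QCD and EW factors would contain only the first number. The three-loop term reduces it by about a quarter, and the four-loop term is at the level of one percent.

These numbers describe the enhanced terms only. For physical masses the $m_t^0$ terms are not negligible. For HH, the $1/m_t$ expansion is also limited by the cut at $\sqrt s=m_t+m_W$ [2]. Eq. (18) is therefore an exact asymptotic result and a benchmark for calculations with full mass dependence, but it is not a prediction for the hadronic cross section.

## 4 Conclusion

We have extended the $m_t$-enhanced EW corrections to gluon-fusion Higgs boson production through relative order $\alpha\alpha_s^2$, for any number of Higgs bosons and jets. For one Higgs boson this is one loop order beyond Ref. [4]. For HH production it is two orders beyond Refs. [7, 2], and three orders for the leading $m_t^4$ term.

The main results are the couplings in Eq. (12) and the form factors in Eq. (18). They reproduce the known lower orders, while the new coefficients still await an independent diagrammatic calculation. For the enhanced terms at the HH threshold, QCD and EW corrections fail to factorise by about 25% of the EW correction.
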